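\documentclass{amsart}

\usepackage{amssymb,amsthm}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}{Question}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}

\setlist[enumerate]{label=(\arabic*)}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\mC}{\mathsf{C}}
\newcommand{\mJ}{\mathsf{J}}
\newcommand{\mL}{\mathsf{L}}
\newcommand{\mR}{\mathsf{R}}
\newcommand{\mD}{\mathsf{D}}
\newcommand{\mT}{\mathsf{T}}
\newcommand{\mO}{\mathsf{O}}

\title{On isomorphic powers of countable linear orders}
\author{Claude}
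\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For linear orders $X$ and $Y$, let $E(X,Y)$ be the set of $n\geq 1$ for which the lexicographic powers $X^n$ and $Y^n$ are isomorphic. We determine all sets of this form with $X$ and $Y$ countable. There are exactly six: the empty set, the set of even numbers, and the sets $\{n : n\geq k\}$ for $k=1,2,3,4$. In particular, if two countable linear orders have isomorphic $n$-th powers for some $n$, then they have isomorphic fourth powers, and four is optimal. The classification includes countable orders answering two questions of W.~Sierpi\'nski on squares and cubes. Our tool is the generalized lexicographic product, whose exceptional fibers serve as isomorphism invariants.
\end{abstract}

\maketitle

\section{Introduction}

The arithmetic of linear orders is a classical subject (see \cite{Si58} and \cite{Ro82}). The lexicographic product $XY$ of two linear orders is obtained by replacing each point of $X$ with a copy of $Y$. The product is associative, so the powers $X^n$ are well defined. An infinite order need not be determined by its square. Examples like the following go back to Davis and Sierpi\'nski \cite{DS52}.

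\begin{example}\label{ex:classical}
Let $X:=\Q\omega$ and $Y:=\Q\omega+\omega$. Only $Y$ has a final segment of type $\omega$, so $X\not\cong Y$. For $n\geq 2$, both $X^n$ and $Y^n$ are sums of copies of $\omega$ over a countable dense order without endpoints, so $X^n\cong Y^n$.
\end{example}

Here all the higher powers agree along with the squares. In \cite[p.~232]{Si58}, Sierpi\'nski asked whether the squares and the cubes can behave differently:

\begin{question}\label{q:squares}
Are there linear orders with $X^2\cong Y^2$ and $X^3\not\cong Y^3$?
\end{question}

\begin{question}\label{q:cubes}
Are there linear orders with $X^3\cong Y^3$ and $X^2\not\cong Y^2$?
\end{question}

These belong to a list of five problems. Ervin solved the other three in \cite{Er17} and \cite{Er19}, showing among other things that $X^3\cong X$ implies $X^2\cong X$. He records the two questions above as open, and we know of no published answer to either. Both concern the set
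\[ E(X,Y):=\{n\geq 1 : X^n\cong Y^n\}. \]
We describe this set completely for countable orders.

\begin{theorem}\label{main}
As $X$ and $Y$ range over the countable linear orders, $E(X,Y)$ ranges over exactly the following six sets:
\[ \emptyset,\qquad \{2,4,6,\dots\},\qquad \{n: n\geq k\}\quad (k=1,2,3,4). \]
\end{theorem}

So both questions have positive answers, witnessed by countable orders. The theorem also shows that such behavior is confined to small exponents: countable orders with $X^n\cong Y^n$ for some $n$ satisfy $X^4\cong Y^4$. Along the way we prove that a countable order $X$ is the unique $n$-th root of $X^n$ unless it contains two disjoint convex copies of itself (Corollary \ref{uniqueRoots}).

The proof has a parallel in Meir's work on indivisible structures \cite{Me16}. He forms a generalized product $M[N_a]_{a\in M}$, names the relation $s$ of lying in the same fiber, and places non-isomorphic fibers over different points of $M$. Since isomorphisms respect $s$, the exceptional fibers mark points that $M$ itself does not distinguish. We use a similar device over the base $\Q$, with two differences. First, $s$ is not in our language and has to be recovered from the order. Second, the exceptional fibers are not placed by hand. They are created by multiplication, at the ends of the copies of $W$ in a product $AW$, and they record part of the structure of $A$.

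We also use earlier work on order types. The decomposition in Lemma \ref{decomposition}(2) is due to Ervin and Gu \cite{EG}, who applied it to the equation $AX\cong X$; their case distinction underlies Definition \ref{def:modes}. Cancellation laws for products were studied by Morel \cite{Mo59}, and we claim no novelty for Theorem \ref{reduction}(2). Lemma \ref{noDescent} adapts the way shuffles are extracted from repeated factorizations of a countable order in \cite{Er17}. All of these statements are proved below.

In Section \ref{sec:fibers} we determine what $AW$ remembers about $A$. In Section \ref{sec:examples} we use this to realize the sets in Theorem \ref{main}, answering Questions \ref{q:squares} and \ref{q:cubes}. In Section \ref{sec:classification} we show that no other set occurs.

\subsection{Preliminaries}

From now on, an \emph{order} is a countable linear order. Orders are non-empty, except that summands may be empty when we say so. We write $\zeta$ for the order of the integers and $\omega^*$ for the reverse of $\omega$.

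\begin{definition}
The \emph{generalized product} $M[N_a]_{a\in M}$ is the set $\bigcup_{a\in M}\{a\}\times N_a$, ordered lexicographically. If $N_a=W$ for all $a$, we write $MW$ and call the sets $\{a\}\times W$ the \emph{blocks}, or \emph{$W$-blocks}.

For a non-empty countable set $\cS$ of order types, the \emph{shuffle} $\Q[\cS]$ is a generalized product $M[N_a]_{a\in M}$ such that $M$ is dense without endpoints, every $N_a$ has type in $\cS$, and every type in $\cS$ occurs between any two points of $M$.
\end{definition}

By back-and-forth, $\Q[\cS]$ is unique up to isomorphism (see \cite[Chapter 7]{Ro82}). In particular, $A\,\Q[\cS]\cong\Q[\cS]$ for every order $A$.

A \emph{run} of $A$ is a class of the relation ``there are finitely many points between $x$ and $y$''. A run is finite or has type $\omega$, $\omega^*$ or $\zeta$. A \emph{cut} of $A$ is a decomposition $A=A_1+A_2$, and it is \emph{proper} if both parts are non-empty. Proper cuts are of four \emph{kinds}. A proper cut is
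\begin{itemize}
\item a \emph{jump} if $A_1$ has a last point and $A_2$ has a first point;
\item an \emph{$\ell$-cut} if $A_2$ has a first point and $A_1$ has no last point;
\item an \emph{$r$-cut} if $A_1$ has a last point and $A_2$ has no first point;
\item a \emph{gap} otherwise.
\end{itemize}

\begin{notation}\
\begin{itemize}
\item $A\sqsubseteq B$ means that $A$ is isomorphic to a convex subset of $B$.
\item $A\preceq B$ means that $A$ is a finite sum of orders $A_i\sqsubseteq B$. We write $A\asymp B$ if $A\preceq B\preceq A$, and $A\prec B$ if $A\preceq B\not\preceq A$.
\item $A$ is \emph{$W$-small} if $AW\preceq W$.
\item $A\equiv_W B$ means that $AW\cong BW$.
\end{itemize}
\end{notation}

Clearly $\preceq$ is transitive, and $A\preceq B$ implies $AW\preceq BW$.

\begin{lemma}\label{basic}\
\begin{enumerate}
\item If $PT\cong QT'$, then $T\preceq T'$ or $T'\preceq T$.
\item If $\zeta T\cong HT'$, then $T\preceq T'$ iff every closed interval of $H$ is $T'$-small.
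\end{enumerate}
\end{lemma}

\begin{proof}
In both parts, identify the two products. For (1), either some $T$-block contains a $T'$-block, or every $T$-block meets at most two $T'$-blocks. For (2), every $T$-block lies in $[u,u']T'$ for some $u\leq u'$ in $H$, and every set $[u,u']T'$ consists of at most two $T'$-blocks and a part meeting only finitely many $T$-blocks.
\end{proof}

\section{Recovering the fibers}\label{sec:fibers}

\begin{definition}
An order $W$ is \emph{self-similar} if it contains two disjoint convex copies of itself. In this case we define a relation $s$ on every order by declaring $s(x,y)$ iff the closed interval between $x$ and $y$ contains no convex copy of $W$. Its classes are called \emph{fibers}. A fiber is \emph{inner} if it is neither the first nor the last.
\end{definition}

A self-similar order contains infinitely many disjoint convex copies of itself. If $X$ is self-similar, then so is $XV$ for every $V$.

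\begin{lemma}\label{decomposition}
Let $W$ be self-similar.
\begin{enumerate}
\item On every order, $s$ is an equivalence relation with convex classes. No fiber contains a convex copy of $W$, and such a copy lies between any two fibers.
\item $W\cong L+K+R$, where $L$ and $R$ are the first and last fibers of $W$ (empty if there is none), $K=\Q[\cS]$, and $\cS$ is the set of types of inner fibers of $W$.
\item If $W'$ is self-similar and $W\asymp W'$, then $W\sqsubseteq W'\sqsubseteq W$, and the two orders determine the same $s$, $\cS$ and $K$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $x<y<z$. If $[x,z]$ contains a convex copy of $W$, it contains two disjoint ones, and one of them lies in $[x,y]$ or in $[y,z]$. So $s$ is transitive. A fiber containing a copy would contain three disjoint copies, and the middle one would lie between two points of that fiber. If $x<y$ lie in different fibers, take three disjoint copies in $[x,y]$. At most one meets the fiber of $x$, and at most one meets the fiber of $y$.

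(2) The inner fibers of a convex subset are inner fibers of the whole order. So by (1), every type in $\cS$ occurs between any two fibers of $W$, and there are at least two fibers.

(3) Write $W$ as a finite sum of orders $\sqsubseteq W'$. One summand contains one of the infinitely many disjoint copies of $W$, so $W\sqsubseteq W'$. Symmetrically $W'\sqsubseteq W$, and the rest follows.
\end{proof}

We call $L+K+R$ the \emph{decomposition} of $W$.

\subsection{The reduction}

\begin{definition}
Let $W$ be self-similar, with decomposition $L+K+R$. The \emph{label} of a cut $A_1+A_2$ is the order $R^{\delta}+L^{\varepsilon}$, where $R^\delta$ is $R$ if $A_1$ has a last point and empty otherwise, and $L^{\varepsilon}$ is $L$ if $A_2$ has a first point and empty otherwise. We regard the label as a convex subset of $AW$. A proper cut is \emph{$W$-visible} if its label is non-empty and its type is not in $\cS$.

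If $W$ is not self-similar, every proper cut other than a gap is \emph{$W$-visible}.
\end{definition}

Visibility depends only on the kind of the cut.

\begin{definition}\label{def:modes}
The \emph{mode} of $W$ is given by the following table.
\begin{center}
\begin{tabular}{c|l}
mode & $W$-visible cuts \\ \hline
$\mC$ & jumps and at least one other kind \\
$\mJ$ & jumps only \\
$\mL$ & $\ell$-cuts only \\
$\mR$ & $r$-cuts only \\
$\mD$ & $\ell$-cuts and $r$-cuts only, with $L\not\cong R$ \\
$\mT$ & $\ell$-cuts and $r$-cuts only, with $L\cong R$ \\
$\mO$ & none
\end{tabular}
\end{center}
The modes other than $\mC$ and $\mO$ are called \emph{partial}.
\end{definition}

An order that is not self-similar has mode $\mC$. If $W$ is self-similar and $L$ or $R$ is empty, then the mode is $\mC$ or $\mO$. So in a partial mode both $L$ and $R$ are non-empty.

\begin{definition}
For $a,a'\in A$, let $a\sim a'$ if no $W$-visible cut separates them. The cut between two consecutive $\sim$-classes is visible, and we call it a \emph{link}. An end of a class that is not a link is \emph{open}. If $W$ is self-similar, the \emph{flanks} of a class are the labels of the cuts at its two ends.

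For a partial mode, the \emph{skeleton} of $A$ is the order $A/{\sim}$ with the following data: for each open end, whether the class has an endpoint there; and, unless the mode is $\mT$, the kind of each link.
\end{definition}

The skeleton depends only on $A$ and the mode. The main result of this section is the following.

\begin{theorem}\label{reduction}
Let $A$, $B$ and $W$ be orders.
\begin{enumerate}
\item $A$ is $W$-small iff it has only finitely many $W$-visible cuts. In mode $\mC$ this holds iff $A$ is finite.
\item If $W$ has mode $\mC$, then $A\equiv_W B$ iff $A\cong B$.
\item If $W$ has a partial mode, then $A\equiv_W B$ iff the skeletons of $A$ and $B$ are isomorphic.
\item If $W$ is self-similar and $A$ has no $W$-visible cut, then $AW$ is isomorphic to $L+K+R$, with $L$ omitted if $A$ has no first point and $R$ omitted if $A$ has no last point.
\end{enumerate}
\end{theorem}

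We first prove two lemmas.

\begin{lemma}\label{flanks}
Let $W$ be self-similar, with decomposition $L+K+R$.
\begin{enumerate}
\item The fibers of $AW$ are the inner fibers of its blocks and the non-empty labels of cuts of $A$.
\item For each $\sim$-class $B$ of $A$, the part of $BW$ outside the flanks of $B$ is isomorphic to $K$. We call it the \emph{body} of $B$.
\item Let $W'\asymp W$ be self-similar. Then $AW\cong A'W'$ iff there is an isomorphism $A/{\sim}\to A'/{\sim}$ under which corresponding classes have isomorphic left flanks and isomorphic right flanks. Here the classes and flanks of $A'$ are computed from $W'$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $x<y$ lie in different blocks. By Lemma \ref{decomposition}(1), $[x,y]$ contains a convex copy of $W$ unless the blocks are consecutive, $x$ is in the part $R$ of its block, and $y$ is in the part $L$ of its block. Moreover, $R+L$ contains no copy of $W$, since otherwise $R$ or $L$ would.

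(2) The fibers in the body are inner fibers of blocks and labels of invisible cuts, so their types are in $\cS$. None of them is first or last, and every type in $\cS$ occurs between any two of them.

(3) Call a subset of $AW$ \emph{regular} if it is a convex union of fibers with types in $\cS$ and has no first or last fiber. Bodies are regular. A regular set cannot meet two bodies, since the label of a visible cut lies between them. Nor can it contain a non-empty flank, since it would then meet a body on each side of that flank. So the bodies are exactly the maximal regular sets. The left flank of a class is the fiber immediately preceding its body, and is empty if there is no such fiber; similarly on the right. By Lemma \ref{decomposition}(3), all of this is preserved by an isomorphism $AW\to A'W'$.

Conversely, $AW$ is the union of the bodies and the flanks, and two classes share a flank exactly when they are consecutive. So an isomorphism of the quotients as in the statement lifts to the products piece by piece.
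\end{proof}

\begin{lemma}\label{runs}
Suppose that $W\asymp W'$, that no infinite order is $W$-small or $W'$-small, and that $PW\cong QW'$. Then there is an order-preserving bijection $B\mapsto B'$ from the runs of $P$ to the runs of $Q$ such that $BW\cong B'W'$, and $B\cong B'$ unless both are finite.
\end{lemma}

\begin{proof}
The sets $BW$ are the classes of the relation ``the closed interval between $x$ and $y$ is $\preceq W$''. The same holds for the sets $B'W'$. A run $B$ has a first point iff $BW$ has a non-empty initial segment $\preceq W$, and similarly for last points. These two conditions distinguish $\omega$, $\omega^*$, $\zeta$ and the finite runs.
\end{proof}

\begin{proof}[Proof of Theorem \ref{reduction}]
Suppose first that $W$ is not self-similar. If $A$ is infinite and $AW$ is cut into finitely many convex pieces, then some piece contains two blocks, and so is not $\sqsubseteq W$. This gives (1). For (2), by Lemma \ref{runs} it suffices to show that $kW\not\cong k'W$ for finite $k>k'$. Otherwise $k'W\cong W+\dots+W+k'W$ with arbitrarily many summands $W$. At most $k'-1$ of these summands cross a boundary between blocks of $k'W$, so some block contains two of them, a contradiction.

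Now let $W$ be self-similar. Part (4) is Lemma \ref{flanks}(2), and it shows that an order with finitely many visible cuts is $W$-small. If $A$ has infinitely many visible cuts and $AW$ is cut into finitely many convex pieces, then some piece has an inner fiber whose type is not in $\cS$, and so is not $\sqsubseteq W$.

In mode $\mC$ the relation $\sim$ is equality: two distinct points are separated either by a jump, or by both an $\ell$-cut and an $r$-cut. This completes (1), and (2) follows from Lemma \ref{flanks}(3).

In a partial mode, the flank at an open left end is $L\neq\emptyset$ if the class has a first point, and is empty otherwise; similarly on the right. In mode $\mT$ all links have isomorphic labels. In the other partial modes, the label of a link and its kind determine each other. So (3) follows from Lemma \ref{flanks}(3).
\end{proof}

\subsection{Application to powers}

Throughout the paper we let
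\[ \ba:=\zeta+\omega,\qquad \bb:=\omega^*+\zeta. \]
Neither order has an endpoint. Apart from jumps, the only proper cut of $\ba$ is one $\ell$-cut, and the only proper cut of $\bb$ is one $r$-cut.

\begin{corollary}\label{tests}
Each of the following equivalences holds exactly when $W$ has one of the listed modes.
\begin{center}
\begin{tabular}{l|l}
$\zeta\equiv_W\zeta+\zeta$ & $\mL,\mR,\mD,\mT,\mO$ \\
$1\equiv_W 1+\Q+1$ & $\mJ,\mO$ \\
$\ba\equiv_W\zeta$ & $\mR,\mO$ \\
$\bb\equiv_W\zeta$ & $\mL,\mO$ \\
$\ba\equiv_W\bb$ & $\mT,\mO$
\end{tabular}
\end{center}
Hence $\equiv_W$ determines the mode of $W$. If $\equiv_W$ is contained in $\equiv_{W'}$ and the modes differ, then $W$ has mode $\mC$, or $W'$ has mode $\mO$, or $W$ has mode $\mD$ and $W'$ has mode $\mL$, $\mR$ or $\mT$.
\end{corollary}

\begin{proof}
The table is read off from Theorem \ref{reduction}, and the rest from the table.
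\end{proof}

\begin{proposition}\label{growth}
Every infinite order $X$ satisfies exactly one of the following.
\begin{enumerate}[label=(\alph*)]
\item $X^{k+1}\not\preceq X^k$ for all $k\geq 1$. In this case no power of $X$ has mode $\mO$, and the relations $\equiv_{X^k}$ coincide for $k\geq 2$. If $\equiv_X$ differs from $\equiv_{X^2}$, then $X^2$ has mode $\mL$, $\mR$ or $\mT$.
\item $X$ is self-similar and $X^k\cong X^4$ for all $k\geq 4$. If moreover $X^3\not\preceq X^2$, then $X$ has mode $\mD$, $X^2$ has mode $\mL$, $\mR$ or $\mT$, and $X^3$ has mode $\mO$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $t_k$ be the mode of $X^k$. Multiplying by $X$ on the right shows that $\equiv_{X^k}$ is contained in $\equiv_{X^{k+1}}$. Also, $A\equiv_{X^{k+1}}B$ iff $AX\equiv_{X^k}BX$. So once two consecutive relations coincide, all later ones do.

If $t_1=\mC$, then each $\equiv_{X^k}$ is isomorphism, so each $t_k$ is $\mC$ and (a) holds. Assume $t_1\neq\mC$, so $X$ is self-similar. If $t_k=t_{k+1}$, the sequence of modes is constant from $k$ on: this follows from Theorem \ref{reduction} if $t_k\neq\mO$, and from Corollary \ref{tests} if $t_k=\mO$. By Corollary \ref{tests}, the sequence is therefore constant from $k=3$ on. If $t_2\neq t_3$, then either the sequence begins with the three modes listed in (b), or $t_1=t_2$, which we have just excluded.

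If $X$ is not $X^k$-small for any $k$, then $\mO$ does not occur and (a) holds. Otherwise, let $k$ be least such that $X$ is $X^k$-small. Smallness depends only on the mode, so $k\leq 3$, and $k=3$ implies $t_2\neq t_3$. From $X^{k+1}\preceq X^k$ we get $X^{k+m}\preceq X^k$ for all $m\geq 1$, so $X^m$ has finitely many $X^k$-visible cuts. Being self-similar, it has none. Since $X^m$ has a first (last) point iff $X$ does, Theorem \ref{reduction}(4) shows that the type of $X^{k+m}$ does not depend on $m\geq 1$. So (b) holds.
\end{proof}

\section{The existence of orders with prescribed isomorphic powers}\label{sec:examples}

The sets $\emptyset$ and $\{n:n\geq 1\}$ are realized by finite orders, and $\{n:n\geq 2\}$ by Example \ref{ex:classical}. For the remaining three sets we use the following computations.

\begin{lemma}\label{compute}
Let $K=\Q[\cT]$ and $W=L+K+R$, where $L$ and $R$ are non-empty and $R+L\in\cT$.
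\begin{enumerate}
\item $\zeta W\cong K$, $\ba W\cong K+L+K$ and $\bb W\cong K+R+K$.
\item If also $L,R\in\cT$, then $AW\cong K$ for every $A$ without endpoints.
\item If the members of $\cT$ are scattered, then $W$ is self-similar and $L+K+R$ is its decomposition.
\end{enumerate}
\end{lemma}

\begin{proof}
Uniqueness of shuffles gives (2), and also $\zeta W\cong K$, $\omega W\cong L+K$ and $\omega^*W\cong K+R$, whence (1). For (3), we have $W\sqsubseteq (R+L)+K+(R+L)\sqsubseteq K\cong K+K$. So $W$ is self-similar, and an interval meeting two of the scattered summands contains a copy of $W$. An interval inside one such summand does not.
\end{proof}

\subsection{Isomorphic squares}

The following theorem answers Question \ref{q:squares}.

\begin{theorem}\label{even}
Let $K:=\Q[\{\ba+\bb,\ \bb+\ba\}]$, and let
\[ X:=\ba+K+\bb,\qquad Y:=\bb+K+\ba. \]
Then $X^n\cong Y^n$ iff $n$ is even.
\end{theorem}

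\begin{proof}
By Lemma \ref{compute}(1),
\[ \ba X\cong K+\ba+K\cong \bb Y,\qquad \bb X\cong K+\bb+K\cong\ba Y. \]
It follows that $KX\cong KY$, and so
\[ X^2\cong \ba X+KX+\bb X\cong \bb Y+KY+\ba Y\cong Y^2. \]
Hence all even powers are isomorphic.

By Lemma \ref{compute}(3), $X$ has mode $\mD$. In this mode, every run of the skeleton of $K$ has three points. The skeletons of $K+\ba+K$ and $K+\bb+K$ each have exactly one run with two points. Its link is an $\ell$-cut in the first case and an $r$-cut in the second. So $\zeta X$, $\ba X$ and $\bb X$ are pairwise inequivalent under $\equiv_X$. In other words, $\zeta$, $\ba$ and $\bb$ are pairwise inequivalent under $\equiv_{X^2}$. Since $\zeta\equiv_{X^2}\zeta+\zeta$, Corollary \ref{tests} shows that $X^2$ has mode $\mD$. By Proposition \ref{growth} and its proof, all powers of $X$ have mode $\mD$.

The first link of $X$ is an $\ell$-cut and the first link of $Y$ is an $r$-cut, so the skeletons of $X$ and $Y$ differ. Thus $X\not\cong Y$, and for even $m$ we have $X^{m+1}\not\cong YX^m\cong Y^{m+1}$.
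\end{proof}

\subsection{Non-isomorphic squares}

The case $k=3$ of the next theorem answers Question \ref{q:cubes}.

\begin{theorem}\label{thresholds}
For $k=3$ and for $k=4$, there are orders $X$ and $Y$ with $E(X,Y)=\{n:n\geq k\}$.
\end{theorem}

\begin{proof}
It suffices to find $X$ such that $Y:=X^k$ is a shuffle and $X^{k-1}\not\cong X^k$. Indeed, $AY\cong Y$ for all $A$, so $Y^n\cong Y$ for all $n$, and $X^n\cong Y$ iff $n\geq k$.

For $k=3$, let
\[ K:=\Q[\{\ba+\ba,\ \ba+\zeta\}],\qquad X:=\ba+K+\ba. \]
Put $A:=K+\ba+K$. By Lemma \ref{compute}(1), both $\ba X$ and $(\ba+\zeta)X$ are isomorphic to $A$, so
\[ X^2\cong A+\Q[\{A+A,\ A\}]+A. \]
As $X$ has no endpoints, $X^3$ is a shuffle by Lemma \ref{compute}(2). By Lemma \ref{compute}(3), $X$ has mode $\mT$. In this mode the skeleton of $X$ has a first point. The skeleton of $X^2$ does not, since $X^2$ begins with a copy of $K$. So $X\not\equiv_X X^2$, that is, $X^2\not\cong X^3$.

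For $k=4$, let
\[ K:=\Q[\{\ba+\zeta+\ba,\ \bb\}],\qquad X:=\ba+K+(\ba+\zeta). \]
Put $A:=K+\ba+K$ and $B:=K+(\ba+\zeta)+K$. Then $\ba X\cong(\ba+\zeta)X\cong A$ and $\bb X\cong B$, so
\[ X^2\cong A+K'+A,\qquad\text{where } K':=\Q[\{A+A,\ B\}]. \]
Now $\zeta X^2\cong K'$, and both $\ba X^2$ and $\bb X^2$ are isomorphic to $A':=K'+A+K'$. So
\[ X^3\cong A'+\Q[\{A'+A',\ A'\}]+A', \]
and $X^4$ is a shuffle by Lemma \ref{compute}(2).

By Lemma \ref{compute}(3), $X$ has mode $\mD$. The skeleton of $A$ has a two-point run whose link is an $\ell$-cut, and the skeleton of $K$ has no such run. So $\ba X\not\equiv_X\zeta X$, that is, $\ba\not\equiv_{X^2}\zeta$. Since $\zeta\equiv_{X^2}\zeta+\zeta$, the mode of $X^2$ is $\mL$, $\mD$ or $\mT$. In each of these modes, the skeleton of $X$ has a first point and the skeleton of $X^2$ does not. So $X\not\equiv_{X^2}X^2$, that is, $X^3\not\cong X^4$.
\end{proof}

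\section{A bound on the exponents}\label{sec:classification}

In this section we show that the list in Theorem \ref{main} is complete. The main difficulty is that $X^n\cong Y^n$ gives no obvious reason for $X$ and $Y$ to be of comparable size, in the sense of $\asymp$. We deal with this first, and then compare the ends of $X^k$ and $Y^k$.

\subsection{Comparing the blocks}

\begin{lemma}\label{noDescent}
There are no orders $\Omega$, $U_i$, $T_i$ $(i\in\omega)$ such that $\Omega\cong U_iT_i$ and $T_{i+1}\prec T_i$ for all $i$.
\end{lemma}

\begin{proof}
Assume there are. For each $i$, fix a partition of $\Omega$ into $T_i$-blocks. A convex set that is not $\preceq T_k$ contains infinitely many $T_k$-blocks. On any order, let $x\approx y$ if the closed interval between $x$ and $y$ is $\preceq T_i$ for all $i$. This is an equivalence relation with convex classes.

No class of $\Omega$ contains a $T_i$-block. Otherwise some $T_{i+1}$-block would lie between two points of the class, giving $T_{i+1}\preceq T_{i+2}$. So each class meets at most two $T_i$-blocks, and if it meets two, they are consecutive. If $x\not\approx y$, then the interval between them contains infinitely many $T_k$-blocks for all large $k$. So for all large $k$, some $T_k$-block lies strictly between the classes of $x$ and $y$.

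Let $\lambda_i$ and $\rho_i$ be the first and last classes of $T_i$ (empty if there is none), and let $\Phi_i$ be the set of types of its other classes. By the previous paragraph, $\Phi_i\neq\emptyset$ and $\Phi_{i+1}\subseteq\Phi_i$. For each $i$, every class of $\Omega$ either has its type in $\Phi_i$ or is isomorphic to one of $\lambda_i$, $\rho_i$, $\rho_i+\lambda_i$. Hence at most three members of $\Phi_0$ lie outside $\Phi:=\bigcap_i\Phi_i$, and we may fix $i$ with $\Phi_i=\Phi$.

Between any two classes of $T_i$ lies a $T_k$-block for some $k>i$, and therefore a class of every type in $\Phi$. As $T_i$ is countable, $T_i\cong\lambda_i+\Q[\Phi]+\rho_i$. In the same way, $\Q[\Phi]\sqsubseteq T_{i+1}$. Each of $\lambda_i$ and $\rho_i$ meets at most two $T_{i+1}$-blocks. So $T_i\preceq T_{i+1}$, a contradiction.
\end{proof}

Call an order \emph{right-discrete} if every point has an immediate successor, and \emph{left-discrete} if every point has an immediate predecessor. If $V$ is right-discrete, then so is $UV$. If neither $U$ nor $V$ is right-discrete, then $UV$ is not. The same holds on the left.

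For the rest of this subsection, fix $X$, $Y$ and $n\geq 2$ with $X^n\cong Y^n$. A \emph{word} is a non-empty product of copies of $X$ and $Y$. By the last paragraph, either all words are right-discrete or none is, and similarly on the left. Let $\cK$ be the class of orders that are right-discrete if $X$ is, and left-discrete if $X$ is. So $\cK$ contains $\zeta$, $\zeta+\zeta$ and all words, and $V\in\cK$ implies $UV\in\cK$. If $X$ is neither right-discrete nor left-discrete, then $\cK$ is the class of all orders.

\begin{lemma}\label{transport}
Suppose that $PT\cong QT'$, where $P$ and $Q$ are words and $T\prec T'$. Then there is an operation $g:\cK\to\cK$ such that
\[ VT'\cong g(V)T\qquad\text{and}\qquad g(UV)\cong U\,g(V) \]
for all $V\in\cK$ and all orders $U$. If $\cK$ is the class of all orders, then $T'\cong CT$ for some $C$.
\end{lemma}

\begin{proof}
Identify $PT$ with $QT'$. Call a cut of this order \emph{hard} if no convex set $\preceq T$ has points on both sides of it. A hard cut does not split a $T$-block, and does not lie between two consecutive $T$-blocks. So the part between two hard cuts has the form $DT$, where $D$ is a possibly empty union of runs of $P$.

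Let $T'_1$ be the union of the initial segments of $T'$ that are $\preceq T$, and write $T'=T'_1+T'_2$, allowing empty summands. If $T'_1\not\preceq T$, then no non-empty final segment of $T'_1$ is $\preceq T$. If $T_1'\preceq T$, then $T'_2\neq\emptyset$ and no non-empty initial segment of $T'_2$ is $\preceq T$. In either case, the cut $T_1'+T_2'$ is hard in every $T'$-block. The left end of a $T'$-block is also hard if its index in $Q$ has no immediate predecessor, and similarly on the right. Consequently:
\begin{itemize}
\item if $Q$ is not left-discrete, then $T'_1\cong C_1T$;
\item if $Q$ is not right-discrete, then $T'_2\cong C_2T$;
\item if $Q$ has a jump, then $T'_2+T'_1\cong DT$.
\end{itemize}
Here $C_1$, $C_2$ and $D$ are unions of runs of $P$, and $C_1$ or $C_2$ may be empty.

If $\cK$ is the class of all orders, put $C:=C_1+C_2$ and $g(V):=VC$. Otherwise, by symmetry, assume that $X$ is right-discrete. Then $Q$ has a jump and $\zeta T'\cong(\zeta D)T$. Every run of a member of $\cK$ has type $\zeta$ or $\omega$. Type $\omega$ occurs only if $X$ is not left-discrete, and then $\omega T'\cong(C_1+\omega D)T$. Let $g(V)$ be obtained from $V$ by replacing each run of type $\zeta$ with $\zeta D$, and each run of type $\omega$ with $C_1+\omega D$. Since $P\in\cK$, we have $g(V)\in\cK$, and clearly $VT'\cong g(V)T$. Finally, $V$ has no last point, so the runs of $UV$ are the runs of its blocks. Thus $g(UV)\cong U\,g(V)$.
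\end{proof}

\begin{lemma}\label{sameSmall}
Suppose that $\equiv_T$ and $\equiv_{T'}$ agree on $\cK$, and let $I$ be a closed interval of a member of $\cK$. Then $I$ is $T$-small iff it is $T'$-small.
\end{lemma}

\begin{proof}
We use Theorem \ref{reduction}(1) and Corollary \ref{tests}. If $\cK$ is the class of all orders, then $T$ and $T'$ have the same mode. Otherwise, by symmetry, assume that $X$ is right-discrete. Comparing $\zeta$ with $\zeta+\zeta$ shows that jumps are visible for both $T$ and $T'$ or for neither. In the first case, both conditions say that $I$ is finite. In the second case, only $\ell$-cuts of $I$ can be visible. If $I$ has an $\ell$-cut, then $X$ is not left-discrete, so $\ba\in\cK$. Comparing $\ba$ with $\zeta$ then shows that $\ell$-cuts are visible for both or for neither.
\end{proof}

\begin{proposition}\label{key}
If $\equiv_X$ coincides with $\equiv_Y$ and $X\prec Y$, then $X^n\preceq XY^{n-1}$.
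\end{proposition}

\begin{proof}
Write $\equiv$ for $\equiv_X$. Applying Lemma \ref{transport} to $X^{n-1}X\cong Y^{n-1}Y$, we get an operation $g$ with $VY\cong g(V)X$ for $V\in\cK$. Since $\equiv$ is also $\equiv_Y$,
\begin{equation}\label{eq:g}
U\equiv V\iff g(U)\equiv g(V)\qquad(U,V\in\cK).
\end{equation}
It suffices to prove $X^{k+1}\preceq X^kY$ for all $k\geq 1$, because then
\[ X^n\preceq X^{n-1}Y\preceq X^{n-2}Y^2\preceq\dots\preceq XY^{n-1}. \]

Let $W:=X^k$, and assume towards a contradiction that $WX\not\preceq WY$. If $m>k$ is a multiple of $n$, then
\[ (X^{m+n-k-1})\,WX\cong Y^{n-1}Y^mY\cong (Y^{n-1}X^{m-k})\,WY. \]
So $WY\prec WX$ by Lemma \ref{basic}(1). By Lemma \ref{transport}, there is an operation $h:\cK\to\cK$ with $U\,WX\cong h(U)\,WY$ for all $U\in\cK$. In other words, $UW\equiv h(U)g(W)$.

Put $T_i:=g^i(W)X$, so that $T_0=WX$ and $T_1\cong WY$. Applying $g^i$ to the last equivalence and using \eqref{eq:g}, we get $U\,g^i(W)\equiv h(U)\,g^{i+1}(W)$. That is,
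\begin{equation}\label{eq:h}
UT_i\cong h(U)T_{i+1}\qquad(U\in\cK,\ i\in\omega).
\end{equation}
For $U,V\in\cK$, we have $U\equiv_{T_i}V$ iff $g^i(UW)\equiv g^i(VW)$, and by \eqref{eq:g} this holds iff $UW\equiv VW$. So the relations $\equiv_{T_i}$ all agree on $\cK$.

By \eqref{eq:h}, $\zeta T_i\cong h(\zeta)T_{i+1}$ for all $i$. Since $T_0\not\preceq T_1$, Lemma \ref{basic}(2) gives a closed interval of $h(\zeta)$ that is not $T_1$-small. By Lemma \ref{sameSmall}, it is not $T_{i+1}$-small for any $i$. So $T_{i+1}\prec T_i$ for all $i$, by both parts of Lemma \ref{basic}. But \eqref{eq:h} also gives $\zeta T_0\cong h^i(\zeta)T_i$ for all $i$, contradicting Lemma \ref{noDescent}.
\end{proof}

Call an order $V$ \emph{steady} if $\equiv_V$ coincides with $\equiv_{V^2}$. As in the proof of Proposition \ref{growth}, all powers of $V$ then determine the same relation, and so are steady too.

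\begin{corollary}\label{commensurable}
If $X$ and $Y$ are steady, then $X^k\asymp Y^k$ for all $k\geq 1$.
\end{corollary}

\begin{proof}
The pair $X^k,Y^k$ satisfies the same hypotheses as $X,Y$, so we may take $k=1$. Both $\equiv_X$ and $\equiv_Y$ coincide with $\equiv_{X^n}$. By Lemma \ref{basic}(1) and symmetry, it is enough to rule out $X\prec Y$.

Assume $X\prec Y$, and put $V:=XY^{n-1}$. Then $A\equiv_V B$ iff $AX\equiv_{Y^{n-1}}BX$, iff $AX\equiv_X BX$, iff $A\equiv_X B$. So $V$ and $X$ have the same mode. By Lemma \ref{transport}, $\zeta Y\cong HX$ for some $H$, and hence $\zeta Y^n\cong HV$. By Proposition \ref{key}, $Y^n\preceq V$. So by Lemma \ref{basic}(2), every closed interval of $H$ is $V$-small, and hence $X$-small. The same lemma now gives $Y\preceq X$, a contradiction.
\end{proof}

\subsection{Comparing the ends}

We say that a pair of orders $X,Y$ is \emph{reversible} if, in mode $\mD$, each of them has links of both kinds, and no class of either has an endpoint at an open end.

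\begin{lemma}\label{ends}
Let $X\asymp Y$ be self-similar, with $E(X,Y)\neq\emptyset$, and let $k\geq 1$. Suppose that $W:=X^k$ and $W':=Y^k$ have the same partial mode, that $W\asymp W'$, and that $XW\asymp YW'$. Let $L+K+R$ be the decomposition of $W$.
\begin{enumerate}
\item Unless the mode is $\mD$ and $X,Y$ is reversible, $YW\cong YW'$.
\item If the mode is $\mD$ and $X,Y$ is reversible, then exactly one of $W'\cong W$ and $W'\cong R+K+L$ holds. Moreover, $XW\cong YW'$ iff there is an isomorphism $X/{\sim}\to Y/{\sim}$ that preserves the kinds of all links (in the first case) or exchanges them (in the second).
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{decomposition}(3), the decomposition of $W'$ has the form $L'+K+R'$, with the same set $\cS$. Also $X\sqsubseteq Y\sqsubseteq X$ and $XW\sqsubseteq YW'\sqsubseteq XW$. A link is a visible cut that is the only visible cut between some two points, so links are preserved by convex embeddings. Hence $X$ and $Y$ have links of the same kinds.

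Call an inner fiber $F$ \emph{left-approached} if the fibers with types outside $\cS$ are cofinal among the fibers before $F$. Define \emph{right-approached} symmetrically. These properties are also preserved by convex embeddings. By Lemma \ref{flanks}, the left-approached fibers of $XW$ are the non-empty flanks at open left ends of classes other than the first, so they are copies of $L$. The right-approached fibers are likewise copies of $R$. The inner fibers with types outside $\cS$ that are approached from neither side are the labels of the links. The same description applies to $YW'$. We draw two conclusions.
\begin{enumerate}[label=(\roman*)]
\item The labels of the links have the same set of types in $XW$ as in $YW'$.
\item If some class of $X$ or $Y$ has an endpoint at an open left end, then $L\cong L'$. Similarly on the right, with $R\cong R'$.
\end{enumerate}
For (ii), only the case of a first class remains to be checked. In that case both $X$ and $Y$ have a first point. Taking $m>k$ in $E(X,Y)$, we see that $L$ and $L'$ are the first fibers of the isomorphic orders $X^m$ and $Y^m$.

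If the mode is not $\mD$, or if at most one kind of link occurs, then by (i) each link of $Y$ has isomorphic labels with respect to $W$ and $W'$. By (ii), the same holds for the flanks at open ends. So $YW\cong YW'$ by Lemma \ref{flanks}(3).

Suppose that the mode is $\mD$ and both kinds of links occur. By (i), the pair $(L',R')$ is $(L,R)$ or $(R,L)$ up to isomorphism, and these are different. If $X,Y$ is not reversible, then (ii) excludes the second option, so $W'\cong W$. If it is reversible, then all flanks at open ends are empty, and (2) follows from Lemma \ref{flanks}(3).
\end{proof}

\begin{proposition}\label{steadyCase}
Let $X$ and $Y$ be infinite and steady, with $E(X,Y)\neq\emptyset$, and suppose that their mode is not $\mO$. If the mode is $\mC$, then $X\cong Y$. Otherwise, either $E(X,Y)$ contains every $n\geq 2$, or the mode is $\mD$ and $E(X,Y)$ is the set of even numbers.
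\end{proposition}

\begin{proof}
Write $E:=E(X,Y)$. This set is closed under addition, so it contains some $n\geq 2$. All powers of $X$ and $Y$ have the same mode, and $X^k\asymp Y^k$ for all $k$ by Corollary \ref{commensurable}.

\emph{Mode $\mC$.} It suffices to show that $n-1\in E$ whenever $2\leq n\in E$. For an order $A$, let $\mu(A)$ be the least size of a finite run, or $\infty$ if there is none. We claim that $\mu(X^k)=\mu(X)$. Every run of $X^k$ contains a run of an $X$-block, so $\mu(X^k)\geq\mu(X)$. Conversely, let $B$ be a finite run of $X$. As $X$ is infinite, $B$ is not both its first and its last run. If it is neither, it is a run of $X^k$ in every block. If it is the first or the last, it is a run of $X^k$ in the first or the last block. This proves the claim, and the same holds for $Y$.

Let $P:=X^{n-1}$ and $Q:=Y^{n-1}$. By the claim, $\mu(P)=\mu(X^n)=\mu(Q)$. Apply Lemma \ref{runs} to $PX\cong QY$. If $pX\cong p'Y$ and $qX\cong q'Y$ with $p,p',q,q'$ finite, then $pq'X\cong p'q'Y\cong p'qX$, so $pq'=p'q$ by Theorem \ref{reduction}(2). Hence the ratio $|B'|/|B|$ is the same for all finite runs $B$ of $P$. Since $\mu(P)=\mu(Q)$, this ratio is $1$. So corresponding runs are isomorphic, and $P\cong Q$.

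\emph{Partial modes.} Lemma \ref{ends} applies for every $k\geq 1$. If we are in its first case, then $Y^{k+1}\cong YX^k$ for all $k$. So $k+1\in E$ iff $X\equiv_X Y$, a condition independent of $k$. Thus $E$ contains every $n\geq 2$.

If we are in its second case, then whether $k+1\in E$ depends only on whether $k\in E$, by a rule independent of $k$. If $1\in E$, there is nothing to prove. Otherwise $2\in E$, since $E$ would be empty if $1,2\notin E$. Then $E=\{n:n\geq 2\}$ if $3\in E$, and $E$ is the set of even numbers if $3\notin E$.
\end{proof}

\begin{corollary}\label{uniqueRoots}
If $X$ is not self-similar and $X^n\cong Y^n$, then $X\cong Y$.
\end{corollary}

\begin{proof}
We may assume that $X$ is infinite. By Theorem \ref{reduction}(2), $\equiv_{X^k}$ is isomorphism for all $k$. The relations $\equiv_Y$ and $\equiv_{Y^2}$ are contained in $\equiv_{Y^{2n}}$, so they are isomorphism too. Thus both orders are steady of mode $\mC$, and Proposition \ref{steadyCase} applies.
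\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
All six sets occur, by Section \ref{sec:examples}. Conversely, suppose that $E:=E(X,Y)$ is non-empty. We may assume that $X$ and $Y$ are infinite and that $1\notin E$. Since $X$ and $Y$ have a common power, they satisfy the same alternative of Proposition \ref{growth}.

\medskip
\noindent\emph{Case (a).} If both orders are steady, we are done by Proposition \ref{steadyCase}. Otherwise the orders $X^k$ and $Y^k$, for $k\geq 2$, are steady and have a common mode, which is $\mL$, $\mR$ or $\mT$. Applying Proposition \ref{steadyCase} to $X^2,Y^2$ and to $X^3,Y^3$, we get $4,8,9\in E$. So $XX^8\cong YX^8$, and therefore $X\equiv_{X^k}Y$ for all $k\geq 2$. Hence $k\in E$ implies $k+1\in E$, and $E$ is a final segment containing $4$.

\medskip
\noindent\emph{Case (b).} For $k\geq 4$ and $n\in E$ we have $X^k\cong X^{4n}\cong Y^{4n}\cong Y^k$. So it remains to prove that $2\in E$ implies $3\in E$. Let $Z:=X^2\cong Y^2$. We need to show that $XZ\cong YZ$.

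Note that $X^3\preceq X^2$ iff $Z^2\preceq Z$, iff $Y^3\preceq Y^2$. If these conditions hold, then $X$ and $Y$ are $Z$-small and self-similar, so they have no $Z$-visible cuts. Each of them has a first (last) point iff $Z$ does. So $XZ\cong YZ$ by Theorem \ref{reduction}(4).

Suppose that they fail. By Proposition \ref{growth}, $X$ and $Y$ have mode $\mD$, $Z$ has mode $\mL$, $\mR$ or $\mT$, and $X^3$ has mode $\mO$. By Lemma \ref{basic}(1) and symmetry, we may assume that $X\asymp Y$ or $X\prec Y$.

Assume first that $X\asymp Y$, and apply Lemma \ref{ends} with $k=1$. If $YX\cong YY$, then $Y\equiv_X X$, so $Y\equiv_Z X$, as required. Otherwise $X,Y$ is reversible, $X\cong L+K+R$, $Y\cong R+K+L$, and some isomorphism $X/{\sim}\to Y/{\sim}$ exchanges the kinds of the links. By Lemma \ref{compute}(1), $\ba X\cong\bb Y$ and $\zeta X\cong\zeta Y$. Since $\equiv_X$ coincides with $\equiv_Y$,
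\[ \ba\equiv_Z\zeta\iff \ba X\equiv_X\zeta X\iff\bb Y\equiv_Y\zeta Y\iff\bb\equiv_Z\zeta. \]
By Corollary \ref{tests}, $Z$ has mode $\mT$. In this mode the kinds of the links are forgotten, so $X$ and $Y$ have isomorphic skeletons, and $XZ\cong YZ$.

Assume now that $X\prec Y$. We first show that $X$ is not right-discrete. Suppose it is. As $X$ is not $Z$-small and has no $r$-cuts, $\ell$-cuts are $Z$-visible. So $Z$ has mode $\mL$ or $\mT$. A right-discrete order has no $r$-cuts and none of its classes has a last point, so its skeletons in modes $\mD$, $\mL$ and $\mT$ carry the same information. Thus $\equiv_X$ and $\equiv_Z$ agree on right-discrete orders. Since $X^3$ has mode $\mO$, we have $\ba X\equiv_Z\zeta X$. Hence $\ba X\equiv_X\zeta X$, that is, $\ba\equiv_Z\zeta$, contradicting Corollary \ref{tests}. By symmetry, $X$ is not left-discrete either.

So by Lemma \ref{transport}, $Y\cong CX$ for some $C$, and $Z\cong C(XY)$. By Proposition \ref{key}, $Z\preceq XY$. Thus $Z\asymp XY$, and these self-similar orders have the same types of inner fibers. It follows that $C$ has no $XY$-visible cut. Since $Z$ has a partial mode, it has a first and a last fiber, so by Theorem \ref{reduction}(4), $C$ has both endpoints. Finally, $X^3$ has mode $\mO$, so the same part of Theorem \ref{reduction} gives
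\[ YZ\cong CX^3\cong X^3\cong XZ. \qedhere \]
\end{proof}

\end{document}
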